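# Inference on the Source of an Epidemic in a Random Network from Noisy Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

An outbreak that starts from one individual grows a tree inside a contact network. Usually neither the tree nor its set of nodes is observed, and the data consist of the network and imperfect tests of a small sample. We determine how many tests are needed to find the source when the network is a random $d$-regular graph on $n$ nodes and each contact transmits with probability $p$. Suppose that the outbreak has size $n^{a+o(1)}$ with $0<a<1$. If $(d-1)p^2>1$, the threshold is $n^{1-a\gamma}$ tests, where $\gamma=\log((d-1)p^2)/\log((d-1)p)$. With polynomially more tests, an efficient algorithm gives confidence sets whose size does not depend on $n$. With polynomially fewer, every confidence set has size $n^{1-o(1)}$, whatever its computational cost. If $(d-1)p^2\le 1$, no polynomially small fraction of the population is enough.

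## 1 Introduction

A disease, a rumor or a computer virus spreads by passing along some of the contacts in a population. The transmissions form a growing tree whose root is the source. Crane and Xu (2020) showed how to infer the root when the shape of this tree is known. They pointed out that contact tracing yields a network of interactions rather than a tree, and that asymptomatic cases leave the record incomplete. Inference on a general network was left open.

We study the problem with both difficulties present. The observer knows the contact network but does not know which contacts transmitted or who is infected. A random sample of the population is tested once, and each result may be wrong. We ask how large the sample must be for the source to be found.

For the independent cascade (Reed–Frost) model on a random regular network, the answer is a sharp threshold. On one side of it, a bounded number of candidates suffices, as it does when the whole infection tree is seen. On the other side, no method can shorten the list of all $n$ individuals by a polynomial factor. For example, take ten contacts per person, transmission probability $1/2$ and an outbreak of size $n^{0.9}$. Everyone then lies within the outbreak's maximal range from the source, so distances alone exclude nobody. Nevertheless $n^{0.52}$ tests locate the source, while $n^{0.51}$ tests do not.

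### 1.1 Literature review

Shah and Zaman (2011, 2016) began the mathematical study of source detection. Their analysis is on trees, and applies to random graphs while the infected region is tree-like. Confidence sets of bounded size were found by Bubeck, Devroye and Lugosi (2017) for attachment trees and by Khim and Loh (2017) for diffusions on regular trees. Addario-Berry et al. (2024) determined the optimal size for uniform attachment and regular trees, up to a constant in the exponent. Berenbrink et al. (2022) analyze the independent cascade on trees and treat random regular graphs by simulation. Zhu and Ying (2014) allow sparse observations on trees.

Less is known when there are cycles. Zhu and Ying (2016) consider a complete and exact snapshot on Erdős–Rényi graphs of growing degree. They find the source while the cascade's range misses most of the graph, and prove failure once the cascade has covered it. Crane and Xu (2021), Devroye, Lugosi and Maitra (2026) and Bhamidi and Sakanaveeti (2026) study a spanning attachment tree with independent extra edges, in which every node belongs to the tree. Sridhar and Poor (2021) and Sridhar, Routtenberg and Poor (2023) allow noisy tests, repeated over time.

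A single partial and noisy snapshot has been studied through belief propagation and experiments (Altarelli et al., 2014; Ghio et al., 2023). To our knowledge, no threshold for that problem has been proved on a network with cycles.

### 1.2 Summary of Approach

About $(d-1)^t$ walks of length $t$ leave the source, and a fraction $p^t$ of them transmit. Suppose that a fraction $q$ of the population is tested. The tests at the ends of these walks show an excess of about $q((d-1)p)^t$ positives, against fluctuations of order $(q(d-1)^t)^{1/2}$. The squared ratio is $q((d-1)p^2)^t$. This is a criterion of Kesten–Stigum type, as in robust reconstruction on trees (Janson and Mossel, 2004). We prove that it is exact, even when the walks wrap around the network many times.

The algorithm sums test results along non-backtracking walks and holds out a few edges to obtain independence. Both devices are familiar from community detection (Krzakala et al., 2013; Mossel, Neeman and Sly, 2016; Bordenave, Lelarge and Massoulié, 2018).

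The lower bound must allow for the fact that the tests can reveal local clustering of cases, and hence need not resemble pure noise. We therefore compare two epidemics directly. Going backward in time, we show that a certain number of infections can be moved without the observer noticing. Each earlier generation costs a factor $(d-1)p^2$ in that number. The key step is modeled on amplification by subsampling and on composition in differential privacy (Kasiviswanathan et al., 2011; Dwork, Rothblum and Vadhan, 2010).

Section 2 defines the problem. Section 3 gives the theorem, the algorithm and the main lemma. The remaining proofs are in the supplement.

### 1.3 Notation

An event holds *w.h.p.* if its probability is $1-o(1)$, and *w.o.p.* (with overwhelming probability) if its probability is $1-n^{-\omega(1)}$. A bound $X\le n^{o(1)}x$ holds in either sense if $X\le n^\eta x$ does for every fixed $\eta>0$. The letters $c,c',C$ denote positive constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean norm.

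## 2 Model and Problem Definition

### 2.1 Cascades on a random regular network

Fix $d\ge3$ and $p\in(0,1)$, and put
$$\lambda=(d-1)p,\qquad \rho=(d-1)p^2 .$$
We assume $\lambda>1$. Give each of $n$ nodes $d$ half-edges, with $dn$ even, and let $G$ be obtained by matching the half-edges uniformly at random. Each half-edge is *open* independently with probability $p$. We call this bit its *coin*.

The source $o$ is a uniformly random node, infected at time $0$. A node infected at time $s-1$ *fires* its open half-edges at step $s$. A firing *hits* the partner half-edge and infects its node at time $s$, unless that node is already infected. This is the independent cascade model (Kempe, Kleinberg and Tardos, 2003).

Let $T(v)$ be the infection time of $v$, and put $A_t=\{v:T(v)\le t\}$ and $Z_s=\#\{v:T(v)=s\}$. Choosing one infecting edge for each infected node other than $o$ gives the *infection tree*.

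We observe the cascade at a time $t$ satisfying
$$\lambda^t=n^{a+o(1)},\qquad 0<a<1,$$
and condition on the event $\mathcal S=\{Z_t>0\}$ that it is still alive. This event has probability bounded away from zero. Given $\mathcal S$, w.h.p. $|A_t|=n^{a+o(1)}$.

### 2.2 Inference Problem

Each node is tested independently with probability $q=n^{-b}$, where $0\le b<1$. An untested node has $Y_v=0$. A tested node has $Y_v=+1$ if $v\in A_t$ and $Y_v=-1$ otherwise, except that the sign is reversed independently with a fixed probability $\alpha\in[0,1/2)$.

The observer knows the parameters and sees only $(G,Y)$. A level $1-\epsilon$ confidence set is a possibly randomized set $C(G,Y)$ with $\mathbb P(o\in C\mid\mathcal S)\ge1-\epsilon$.

## 3 Approach

### 3.1 The threshold

**Theorem 1.** *Let $b^*=a\log\rho/\log\lambda$.*

*(i) If $b<b^*$, Algorithm 1 runs in polynomial time and returns a node $\hat o$ such that*
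$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb P\big(\operatorname{dist}(\hat o,o)>r\mid\mathcal S\big)=0 .$$
*Thus, for each $\epsilon$, a ball of fixed radius around $\hat o$ is a level $1-\epsilon$ confidence set for all large $n$.*

*(ii) If $b>\max(b^*,0)$ and $\alpha>0$, then for every $\eta>0$ and every $C(G,Y)$ of size at most $n^{1-\eta}$,*
$$\mathbb P(o\in C\mid\mathcal S)\to0 .$$

**Remark 1.** The graph $G$ is simple with probability bounded away from zero, also given $\mathcal S$. The theorem therefore holds for the uniform simple $d$-regular graph. When $\rho>1$, part (i) includes the complete and exact snapshot $b=\alpha=0$.

The theorem also determines the size of the credible set of Crane and Xu (2020) in this setting. Let $B_\epsilon$ be a smallest set that contains $o$ with posterior probability at least $1-\epsilon$, given $(G,Y)$ and $\mathcal S$.

**Corollary 2.** *Given $\mathcal S$, we have $|B_\epsilon|=O_p(1)$ in case (i), and $|B_\epsilon|\ge n^{1-o(1)}$ w.h.p. in case (ii).*

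*Proof.* The expected posterior mass of the $K$ most likely nodes equals the best coverage attainable with $K$ nodes. In case (i) it is close to one for a large fixed $K$. In case (ii) it tends to zero for $K=n^{1-\eta}$. Apply Markov's inequality. ∎

### 3.2 Computing the confidence set

Let $R=\lfloor\epsilon_0\log n\rfloor$ for a small constant $\epsilon_0>0$, and put $N=(d-1)^R$. Write $t=g+LR$ with $R\le g<2R$. Thus $L$ is bounded. Put $\tau=LR$, $\pi=1/\log^2n$ and $\theta=\lambda^\tau/N$.

**Algorithm 1.**

1. Independently put each edge in class $\ell$ with probability $\pi$, for each $\ell=0,\dots,L$, and otherwise leave it unclassified. Orient each classified edge at random, so that its half-edges become a *tail* $e$ and a *head* $e^*$.
2. Form $G_0$ by rematching the tails and heads within each class uniformly at random.
3. Let $Q(h,e)$ count the non-backtracking walks in $G_0$ that enter a node through the half-edge $h$, visit $R$ nodes, and leave the last one through $e$. The matrix $Q$ has all row and column sums equal to $N$.
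4. Put $y_v=Y_v/(2(1-2\alpha)q)$, and set $s_L(h)=y_v$ for each half-edge $h$ of $v$.
5. For $\ell=L,\dots,1$, let $\bar s_\ell$ be the average of $s_\ell$ over the heads of class $\ell$. Put $f_\ell(e)=s_\ell(e^*)-\bar s_\ell$ on tails of class $\ell$, and $f_\ell=0$ elsewhere. Here $e^*$ is the partner in $G$. Set $s_{\ell-1}=Qf_\ell$.
6. *Mark* an edge of class $0$ if its head $h$ has $s_0(h)\ge\theta$.
7. Say that a node $x$ *sees* an oriented edge from $u$ to $v$ if $\operatorname{dist}(x,u)<\operatorname{dist}(x,v)\le g$ in $G$. Return a node $\hat o$ that sees the most marked edges.

Steps 1–6 take $O(n\log n)$ arithmetic operations, and step 7 takes $O(nN^2)$. We prove Theorem 1(i) in Section S2.

### 3.3 Close laws and dilution

Two sequences of laws $P,P'$ are *close*, written $P\approx P'$, if for every $\eta>0$, uniformly over events $E$,
$$P(E)\le n^\eta P'(E)+n^{-\omega(1)}\quad\text{and}\quad P'(E)\le n^\eta P(E)+n^{-\omega(1)}.$$
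Equivalently, the likelihood ratio is $n^{o(1)}$ w.o.p. under both laws.

Closeness is transitive over a bounded number of steps, and it is preserved by a common random map. It is also preserved by mixing. That is, if $P_z\approx P'_z$ uniformly outside a set of values $z$ of probability $n^{-\omega(1)}$, then the joint laws with $z$ are close.

**Lemma 3.** *Let $\alpha>0$. Suppose that random node sets $A,A'$ and data $X$ are defined together, with $|A\triangle A'|\le n^{-c}/q$ w.o.p. Then the law of $X$ with the tests for $A$ is close to the law of $X$ with the tests for $A'$.*

*Proof.* Condition on $A,A',X$. For any $\eta>0$, w.o.p. fewer than $\eta\log n$ nodes of $A\triangle A'$ are tested. Each changes the likelihood by a factor of at most $1/\alpha$. ∎

The next lemma is the source of the exponent. It says that information about a sign is further reduced when the observer does not know whether the sign was used.

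**Lemma 4 (dilution).** *Let $\xi$ be uniform on $\{\pm1\}^k$ with $k\le n$, and let $\sigma\subset\{1,\dots,k\}$ be an independent random set. Let $O$ be an observation whose law given $(\sigma,\xi)$ depends only on $\sigma$ and $(\xi_i)_{i\in\sigma}$. Put $\beta_i=\mathbb E[\xi_i\mid O,\sigma,\xi_1,\dots,\xi_{i-1}]$. Suppose that w.o.p.*
$$\max_i\mathbb P(i\in\sigma\mid O,\xi_1,\dots,\xi_{i-1})\le x,\qquad\sum_i\beta_i^2\le y,$$
*where $y\ge1$ and $xy\le n^{-c}$. Then the joint law of $(O,\xi)$ is close to the product of its marginals.*

*Proof.* Let $\mathcal F_i$ be generated by $O,\xi_1,\dots,\xi_i$, and put $\mu_i=\mathbb E[\xi_i\mid\mathcal F_{i-1}]$. Since $\beta_i=0$ for $i\notin\sigma$, the Cauchy–Schwarz inequality gives
$$\mu_i^2\le\mathbb P(i\in\sigma\mid\mathcal F_{i-1})\,\mathbb E[\beta_i^2\mid\mathcal F_{i-1}].$$
The dual Doob inequality (Burkholder, Davis and Gundy, 1972) states that
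$$\Big\|\sum_i\mathbb E[X_i\mid\mathcal F_{i-1}]\Big\|_{L^r}\le r\Big\|\sum_iX_i\Big\|_{L^r}$$
for any nonnegative $X_i$ and $r\ge1$. For each fixed $r$ and large $n$, we have $\|\sum\beta_i^2\|_{L^r}\le2y$. Markov's inequality therefore gives $\sum\mu_i^2\le n^{-c/2}$ w.o.p.

The likelihood ratio of the joint law to the product law is $\prod_i(1+\mu_i\xi_i)$. Stop this product just before the first $i$ with $\sum_{j\le i}\mu_j^2>n^{-c/2}$. This decision is predictable. The conditional mean of $\xi_i$ is $\mu_i$ under the joint law and zero under the product law. Under either law, Azuma's inequality shows that the stopped product lies in $[e^{-1},e]$ w.o.p.

Early stopping has probability $n^{-\omega(1)}$ under the joint law. The lower bound $e^{-1}$ transfers this estimate to the product law. ∎

Section S3 applies Lemma 4 at a bounded number of time scales to prove Theorem 1(ii).

## 4 Discussion

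Theorem 1 shows that there is no gap in the exponent between statistical and computational feasibility. It does not cover the critical exponent, outbreaks that have reached a positive fraction of the population, or a lower bound for error-free tests.

Another open problem is the continuous-time SI process with unit rates, which is the model of Shah and Zaman. The calculation in Section 1.2 suggests the threshold $q\exp\{2(\sqrt{d-1}-1)t\}\approx1$. We have not proved this. Our argument uses the fact that elapsed time equals the number of transmissions along a path.

---

# Supplementary material

## S1 Exploration estimates

A uniform matching can be revealed one pair at a time, each new partner being uniform among the unmatched half-edges. Our explorations reveal at most $n^{1-c}$ pairs. We use three standard estimates.

**(E1)** Suppose that at most $x$ pairs are revealed, and that each has conditional probability at most $y$ of having some property. Then w.o.p. at most $6xy+\log^2n$ of them have it. This is the Chernoff bound.

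**(E2)** W.o.p., for every node $v$ and every $r\le t$, at most $n^{o(1)}\lambda^r$ nodes can be reached from $v$ within $r$ steps along open half-edges. Indeed, the exploration is dominated by a branching process with $\operatorname{Bin}(d-1,p)$ offspring after the first generation. The supremum of its normalized generation sizes has all moments finite.

**(E3)** Suppose that $x\ge n^c$ unmatched half-edges each fire with probability $p$, and that at most $n^{1-c}$ nodes have been touched. Then w.o.p. they infect at least $(1-n^{-c'})px$ untouched nodes, which retain at least $(1-n^{-c'})\lambda x$ unmatched half-edges. This follows from the Chernoff bound and (E1).

If $(d-1)^r\le n^{1/5}$, the ball of radius $r$ around $o$ is w.h.p. a tree, and the first $r$ generations form the branching process above. By the Kesten–Stigum theorem, its normalized generation sizes converge to a limit that is positive on survival. Together with (E2) and (E3), this shows that $\mathbb P(\mathcal S)$ is bounded below and that, given $\mathcal S$, w.h.p.
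$$Z_s=n^{o(1)}\lambda^s\quad\text{for all }s\le t.\tag{S1.1}$$

## S2 Proof of Theorem 1(i)

Here $\rho>1$. Fix $\delta\in(0,1-a)$ with $q\rho^t\ge n^\delta$ for large $n$, and choose $\epsilon_0$ so that $N\le n^{\delta/100}$. Statements that hold w.h.p. are understood given $\mathcal S$.

### Step 1: the test noise

The graph $G_0$ has the same law as $G$. By Friedman's theorem (Friedman, 2008; see Bordenave, 2020, for this model), w.h.p. its adjacency matrix $\mathbf A$ has norm at most $2\sqrt{d-1}+o(1)$ on vectors with zero sum.

Let $M$ be the matching matrix of $G_0$, and let $U$ be the incidence matrix of half-edges and nodes. Then $Q=B^RM$, where $B=(UU^\top-I)M$. With $X=(I+zM)^{-1}$, the Woodbury identity gives
$$(I-zB)^{-1}=X+z(1-z^2)XU\big(I-z\mathbf A+(d-1)z^2I\big)^{-1}U^\top MX .$$
On vectors with zero sum, this is bounded in any fixed disc of radius less than $(d-1)^{-1/2}$. Cauchy's formula yields
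$$\|Qf\|\le n^{o(1)}N^{1/2}\|f\|\quad\text{whenever }\textstyle\sum_hf(h)=0.\tag{S2.1}$$

Let $u_\ell$ be the scores obtained in place of $s_\ell$ when $y$ is replaced by $\mathbf 1_{A_t}$. Each $f_\ell$ has zero sum, and $N^{1/2}\le\lambda^R$. Hence
$$\|u_\ell\|\le n^{o(1)}N^{(L-\ell)/2}\lambda^{t/2}\le n^{(1-\delta)/2}\lambda^{(L-\ell)R}.\tag{S2.2}$$

Given everything except the tests, the $y_v$ are independent, with means $\mathbf 1_{A_t}(v)-1/2$ and variances $O(1/q)$. The centering removes constants. Thus $s_0(h)$ has mean $u_0(h)$ and, by (S2.1), variance at most $n^{o(1)}N^L/q$. Since $\lambda^{2\tau}=N^L\rho^\tau$ and $\rho^\tau\ge\rho^t/N^2$, the conditional probability satisfies
$$\mathbb P\big(|s_0(h)-u_0(h)|\ge\theta/2\big)\le N^4n^{-\delta+o(1)}.\tag{S2.3}$$

### Step 2: types of edges

Let $\varphi(h)$ be the step at which $h$ fires, with $\varphi(h)=\infty$ if it does not fire by time $t$. A classified edge with tail $e$ is

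- *forward at step $s$* if $\varphi(e)=s\le\varphi(e^*)$;
- *backward at step $s$* if $\varphi(e^*)=s<\varphi(e)$;
- *idle* if neither half-edge fires.

Its *type* consists of its class and this description.

Permuting the heads among edges of one type changes no infection time. For a forward type, no half-edge involved fires before step $s$, and the same heads are hit at step $s$. Any firing by a head reaches a node that is already infected. The backward case is symmetric, and idle edges are unused. All types are therefore unchanged too.

Let $\mathcal H_\ell$ contain all the randomness, including $G_0$ and the types of the half-edges, except for the matching in $G$ within the types of class $\ell$. Given $\mathcal H_\ell$, these matchings are independent and uniform. The vectors $s_\ell$ and $u_\ell$ are $\mathcal H_\ell$-measurable.

Each edge of the infection tree receives each class and orientation with probability $\pi/2$. By (S1.1), w.h.p. every nonempty forward or backward type at step $s$ has $n^{o(1)}\lambda^s$ edges. Each idle type has $n^{1-o(1)}$ edges.

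### Step 3: walks between types

We claim that w.h.p., for every forward type $K$ at step $s$ and every non-idle type $K'$ at step $s'$,
$$\sum_{\substack{h\text{ head in }K\\ e\text{ tail in }K'}}Q(h,e)\le n^{o(1)}\Big(\lambda^{s+R}\,\mathbf 1\{K'\text{ forward},\ s'=s+R\}+\frac{N\lambda^{s+s'}}n\Big).\tag{S2.4}$$

Consider a walk counted on the left. Add the edges of $G$ containing $h$ and $e$. Also add the paths in the infection tree from $o$ to the two nodes that first fire along these edges.

Suppose that the union is a tree. The path from $o$ to $h$, followed by the walk and the edge of $e$, does not backtrack. It must therefore be the transmission path ending with that edge. Thus $K'$ is forward, $s'=s+R$, and the whole path is open. The expected number of such paths is $O(\lambda^{s+R})$.

Otherwise the union contains a cycle. The expected number of pairs of open paths from $o$, of lengths $s-1$ and $s'-1$ and with a tree as their union, is $O(\lambda^{s+s'})$. Given these paths, there are at most $d^2N$ choices for the two firing half-edges and the exits taken by the walk.

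Reveal the at most $R+1$ further pairs. One of them must land on one of the $O(\log n)$ nodes already visited. This has probability at most $n^{-1+o(1)}$, including for rematched pairs, because every class has $n^{1-o(1)}$ edges w.o.p. Markov's inequality over the $O(t^2)$ pairs of types proves (S2.4).

### Step 4: the marked edges

Define $m_L(h)=1$ on forward heads of class $L$. For a forward head $h$ of class $\ell-1$ at step $s$, define
$$m_{\ell-1}(h)=\sum_eQ(h,e)m_\ell(e^*),$$
where the sum runs over forward tails of class $\ell$ at step $s+R$. In particular, $m_0(h)=0$ if $s>g$. Also put $m_0=0$ on idle heads.

Let $E_\ell(s)$ be the average of $|u_\ell-m_\ell|$ over forward heads of class $\ell$ at step $s$, with an empty average equal to zero. Then $E_L(s)=0$.

Expand $u_{\ell-1}-m_{\ell-1}$ according to the type $K'$ of the tail $e$, and condition on $\mathcal H_\ell$. The head $e^*$ is uniform in $K'$, so the conditional mean of $|u_\ell(e^*)|$ is at most $\|u_\ell\|/|K'|^{1/2}$. The contributions to $E_{\ell-1}(s)$ are as follows, up to factors $n^{o(1)}$.

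- By (S2.4), the forward type at step $s+R$ contributes at most $\lambda^RE_\ell(s+R)$.
- Any other non-idle type at step $s'$ contributes at most $(N\lambda^{s'}/n)\|u_\ell\|\lambda^{-s'/2}\le N\|u_\ell\|/\sqrt n$.
- The idle type and the centering each contribute at most $N\|u_\ell\|/\sqrt n$, since the rows of $Q$ sum to $N$.

By Markov's inequality, w.h.p. for all $s$ and $\ell$,
$$E_{\ell-1}(s)\le n^{o(1)}\big(\lambda^RE_\ell(s+R)+N\|u_\ell\|/\sqrt n\big).$$
Using (S2.2) and the boundedness of $L$, we obtain $E_0(s)\le n^{-\delta/2+o(1)}N\lambda^\tau$. The same bound holds for the average of $|u_0|$ over idle heads, directly from (S2.2).

Combine these bounds with (S2.3) and Markov's inequality. W.h.p., in every forward or idle type of class $0$,
$$|s_0-m_0|<\theta\quad\text{on all but a fraction }n^{-\delta/3}\text{ of the heads.}\tag{S2.5}$$
In particular, at most this fraction is marked in the idle type and in each forward type after step $g$.

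We next show that many edges at step $g$ are marked. Call a node with $T=t$ *good* if its path in the infection tree has the following pattern. The edge at step $g+\ell R$ has class $\ell$ and points away from $o$, for $0\le\ell\le L$. The other edges after step $g$ are unclassified.

Given the infection tree, each node with $T=t$ is good with probability $(1-o(1))(\pi/2)^{L+1}=n^{-o(1)}$. The events are independent between subtrees of different nodes in generation $g$. By (E2), each such subtree has at most $n^{o(1)}\lambda^\tau$ nodes in generation $t$. Chebyshev's inequality gives at least $n^{-o(1)}\lambda^t$ good nodes w.h.p.

Subtrees with fewer than $2\theta$ good nodes account for at most $2\theta Z_g=n^{o(1)}\lambda^t/N$ of them. Hence at least $n^{-o(1)}\lambda^g$ subtrees have $2\theta$ or more good nodes. The head $h$ entering such a subtree has $m_0(h)\ge2\theta$. By (S2.5), w.h.p.
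$$\text{at least }n^{-o(1)}\lambda^g\text{ forward edges at step }g\text{ are marked.}\tag{S2.6}$$

### Step 5: locating the source

Call a marked edge *genuine* if it is forward at a step $s\le g$. We first show that w.h.p. every node $x$ sees at most $n^{o(1)}$ other marked edges. A ball of radius $g$ has $O(N^2)$ half-edges.

For backward edges, fix $x$ and $r\le g$. Reveal the graph until the nodes within distance $r-1$ of $x$ are known, and then run the cascade. A backward edge seen by $x$, with its head at distance $r$, requires a firing to hit one of the unmatched half-edges of these nodes. There are at most $n^{o(1)}\lambda^t$ firings, and $\lambda^tN^2/n\le n^{-c}$. By (E1), w.o.p. there are $O(\log^2n)$ such hits.

For idle edges and forward edges after step $g$, condition on $\mathcal H_0$ and explore breadth-first from $x$. Every edge seen by $x$ is first met at its tail. If one of these types contains a marked head, (S2.5) implies that it has at least $n^{\delta/3}$ heads, far more than the exploration uses. Each newly revealed head of such a type is therefore marked with probability at most $2n^{-\delta/3}$. Again (E1) gives $O(\log^2n)$. A union bound over $x$ and $r$ proves the claim.

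W.h.p. the ball of radius $3g$ around $o$ is a tree. Then $o$ sees every genuine edge, and nodes farther than $2g$ from $o$ see none.

Fix $r$. In the branching process, consider the number of descendants in generation $g$ of each node in generation $r$. The expected sum of the squares of these numbers is $O(\lambda^{2g-r})$. Moreover, $Z_g/\lambda^g$ is bounded away from zero in probability on survival. Thus, with probability tending to one as $n\to\infty$ and then $r\to\infty$, no node of generation $r$ is an ancestor of more than a quarter of generation $g$.

The forward edges of class $0$ at step $g$ are an independent sample of the tree edges at that step. By Step 2, the marked ones occupy a uniformly random subset of their tails, also given the matching of the other types. Hence (S2.6) shows that w.h.p., on the preceding event, no node of generation $r$ has more than half of these marked edges below it.

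Now let $2r\le\operatorname{dist}(x,o)\le2g$, and let $v$ be the node at distance $r$ from $o$ on the path to $x$. An edge at step $g$ that is not below $v$ has its head at distance greater than $g$ from $x$. So $x$ misses at least $n^{-o(1)}\lambda^g$ genuine edges and sees only $n^{o(1)}$ other marked edges. It sees fewer marked edges than $o$ does. Therefore $\operatorname{dist}(\hat o,o)<2r$. ∎

## S3 Proof of Theorem 1(ii)

### S3.1 Partially revealed cascades

Fix $\varrho>\max(\rho,1)$ and $0<\delta<\min(a,1-a)$ such that $q\varrho^t\le n^{-\delta}$ for large $n$. Put
$$\nu=\frac\delta{100},\qquad\kappa=\frac{\nu\log\lambda}{10\log(d-1)}\le\frac\nu{10}.$$
Take $R=\lfloor\epsilon_0\log n\rfloor$, now with $\epsilon_0$ so small that $N=(d-1)^R\le n^{\kappa/4}$.

A *level* is a time $g\in\{t,t-R,t-2R,\dots\}$ with $\lambda^g\ge n^{9\kappa}$. The number of levels is bounded. Define
$$J_g=\frac{n^{-\delta/2}}q\varrho^{g-t},\qquad D=\frac{n^{-\delta/4}}q,\qquad W_g=n^{2\kappa}+\frac{D\lambda^g}n .$$
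Then $n^{\delta/2}\le J_g\le n^{-\delta/2}/q$ and $n^{3\delta/4}\le D\le n^{1-\delta/4}$.

A *system at time $g$* consists of uninfected *fresh* nodes, each with $d$ half-edges, and additional half-edges called *stubs*. All half-edges are matched uniformly at random. From step $g+1$ onward, infection spreads among the fresh nodes by the usual rule, driven by the stubs. Each stub is of one of four kinds:

- *on*: it fires at step $g+1$;
- *off*: it never fires;
- *armed*: it is on with probability $p$, independently, and otherwise off;
- part of a *device*.

A device is a set of stubs with an arbitrary randomized rule for firing each at most once, based on the hits that they received at earlier steps. It is *dormant* if it fires nothing until it has been hit. We use devices to represent revealed parts of the graph that can still pass on infection.

The *output* of a system is its matching together with the tests of its fresh nodes at time $t$.

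A system is *admissible* at level $g$ if the following bounds hold, each up to a factor $n^{o(1)}$.

1. There are at most $\lambda^gn^\nu$ stubs, and the number of fresh nodes falls short of $n$ by at most $\lambda^gn^\nu$.
2. At most $\lambda^g$ stubs are on or armed, and at least $n^{8\kappa}$ are armed.
3. There is one arbitrary device, called *wild*, with at most $W_g$ stubs.
4. The other devices are dormant. They have at most $n^\kappa$ stubs each and at most $D$ in total.

Since $\lambda^tn^\nu\le n^{1-c}$, the estimates of Section S1 apply.

**Proposition S1.** *At every level $g$, each of the following changes to an admissible system gives a close output law.*

*(a) Turn off all stubs that belong to devices.*

*(b) In a system without devices, exchange the states within at most $J_g$ disjoint pairs, each consisting of an on stub and an off stub.*

*(c) In a system without devices, change at most $n^{3\kappa}$ stubs arbitrarily among on, off and armed.*

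The proposition concerns every admissible sequence of systems. It therefore holds uniformly over families with common $o(1)$ terms, as can be seen by choosing a worst member for each $n$. We may thus apply it conditionally on revealed data.

We use backward induction on the level. At $g=t$, the stubs have no effect. For $g<t$, assume the proposition at $g'=g+R$. We prove (a), (b) and (c) in that order.

### S3.2 Removing the devices

Run the system without and with its devices, using the same matching and coins. Write $T,T'$ for the infection times and $A_s\subset A'_s$ for the infected fresh sets. Let $X_s$ be the number of device stubs fired by step $s$.

By (E2), w.o.p.
$$|A_s|\le n^{o(1)}\lambda^s,\qquad|A'_s\setminus A_s|\le n^{o(1)}\max_{g<r\le s}X_r\lambda^{s-r}.$$
As long as $X_r\le\lambda^r$ for all $r\le s$, there are at most $n^{o(1)}\lambda^s$ firings by step $s$. By (E1), they hit at most $n^{o(1)}(1+D\lambda^s/n)$ dormant devices. Hence
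$$X_{s+1}\le n^{o(1)}\big(W_g+n^\kappa D\lambda^s/n\big).$$
The right side is less than $\lambda^s$, so this bound holds at every step by induction. Consequently, w.o.p.,
$$|A'_s\setminus A_s|\le n^{o(1)}\big(W_g\lambda^{s-g}+n^\kappa D\lambda^s/n\big).\tag{S3.1}$$

If $q\lambda^{t-g}\le n^{-3\kappa}$, then (S3.1) gives $|A'_t\setminus A_t|\le n^{-\kappa+o(1)}/q$. Lemma 3 proves (a) in this case.

Assume now that $q\lambda^{t-g}>n^{-3\kappa}$. Then $D\lambda^{g'}/n\le n^{-c}$ and $W_g\le2n^{2\kappa}$. Reveal the next $R$ steps in two stages.

1. Run the system without devices up to time $g'$, revealing the coins used and the partners of all firings.
2. Run it with devices up to time $g'$, revealing whatever else is needed.

Put $A=A_{g'}$ and $E=A'_{g'}\setminus A$. All new firings in stage 2 are device firings or descend from them. There are at most $n^{o(1)}W_gN\le n^{3\kappa}/d$ of these, which also bounds $|E|$.

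Call a stage 1 pair *special* if it contains a device stub. Call a stage 2 pair special if it lands anywhere other than on a previously untouched node. In stage 2 this has probability at most $\lambda^{g'}n^{\nu-1+o(1)}$ per firing. By (E1), there are $n^{o(1)}$ special pairs w.o.p.

Call $v\in A$ *accelerated* if $T'(v)<T(v)$. Infection from a device can enter $A$ only through a special pair, and it then travels at most $R$ steps. There are therefore at most $n^{o(1)}N$ accelerated nodes.

Given the revealed data, both processes are systems at time $g'$ with the same fresh nodes and the same stubs. The fresh nodes are those outside $A\cup E$. The stubs are the unmatched old stubs and the unmatched half-edges of $A\cup E$. We describe their states in each process.

*With devices.* Half-edges of nodes with $T'=g'$ are armed. Old dormant devices that have not been hit remain dormant. The others are merged with the wild device, whose rule also accounts for later hits along revealed pairs. It has at most $W_g+n^{\kappa+o(1)}$ stubs. All remaining stubs are off.

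*Without devices.* Half-edges of nodes with $T=T'=g'$ are armed. The nodes of $E$ are still uninfected, so we represent them by new devices. The non-special stage 2 pairs arrange $E$ into trees of at most $N$ nodes. Each tree hangs from an old device stub or an accelerated node.

Merge into a wild device the trees that hang from accelerated nodes or touch special pairs. It has at most $n^{o(1)}N^2\le n^\kappa$ stubs. Every other tree has no revealed connection to $A$ or to another tree, and is a dormant device with at most $dN$ stubs. All remaining stubs are off. This includes the unmatched half-edges of accelerated nodes, whose coins were revealed to be closed.

Both systems are admissible w.o.p. The upper bounds follow from (E2) and the counts above. By (E3), stage 1 leaves at least $n^{8\kappa-o(1)}$ armed half-edges, and stage 2 removes only $O(n^{3\kappa})$ of them.

Apply (a) at level $g'$ to both systems. The resulting systems differ only on the at most $n^{3\kappa}$ half-edges of $E$, so their outputs are close by (c) at level $g'$.

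The original output is recovered from the revealed data, the new output, and the tests on $A\cup E$. The nodes of $A$ are infected in both processes. By Lemma 3, we may treat those of $E$ as infected in both as well. This proves (a).

### S3.3 Exchanging stubs

Let the pairs be $(x_j,x'_j)$ for $j\le k$, with $x_j$ on and $x'_j$ off. We have $k\le J_g$ and $k\le n^{o(1)}\lambda^g$. Call the other stubs the *background*.

**Reduction to the next level.** Reveal the ball of depth $R$ behind each of the $2k$ stubs. The partner's node has depth one, and we reveal the partners of all half-edges at depths less than $R$. Then run the background alone up to time $g'$, revealing the coins used and the partners of its firings.

Call a pair *clean* if both balls are complete trees, meet no other ball or stub, and are not reached by the background. Each clean ball has $N$ unmatched boundary half-edges.

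A ball ceases to be clean only through a pairing that lands on a stub or an explored ball, and each such pairing spoils at most two further balls. The ball exploration makes $O(kN)$ pairings. The background makes at most $n^{o(1)}\lambda^{g'}$. By (E1), the number of pairs that are not clean is w.o.p. at most
$$n^{o(1)}\big(1+J_gNn^\nu\lambda^{g'}/n\big).$$
Since $J_gN^2n^\nu\le D$, their balls have at most $n^{o(1)}W_{g'}$ half-edges.

Before or after the exchange, infection from any of the $2k$ stubs stays inside its ball until time $g'$. We therefore obtain a system at time $g'$ by removing the balls and the nodes infected by the background. Half-edges of removed nodes outside the balls are armed if the node was infected at time $g'$, and off otherwise. The balls of pairs that are not clean form the wild device.

For a clean pair $j$, fix an isomorphism between the two trees. Write $e_{j,i}$ and $e'_{j,i}$, $i\le N$, for corresponding boundary half-edges. In the ball behind the on stub, let $\sigma_j$ be the set of positions reached by an open path, including the coin of the boundary half-edge. These half-edges are on at time $g'$. The other boundary half-edges form a dormant device, as do those of the other ball.

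The sets $\sigma_j$ are independent. Their laws are invariant under automorphisms of the rooted trees, and w.o.p. $|\sigma_j|\le n^{o(1)}\lambda^R$ for all $j$.

Given the coins in the balls, this system is admissible w.o.p. Indeed, there are at most $2J_gN\le D$ dormant stubs and at most $n^{o(1)}k\lambda^R\le n^{o(1)}\lambda^{g'}$ on stubs. The background supplies the required armed stubs by (E2) and (E3).

By Lemma 3, we may treat all nodes of the balls as uninfected for testing purposes, since there are at most $2J_gN\le n^{-c}/q$ of them. By (a) at level $g'$, we may turn off the devices.

Condition on the revealed data, which do not include the coins in clean balls. It remains to compare two systems with a hidden random set $\sigma=\{(j,i):i\in\sigma_j\}$. In one, the stubs $e_{j,i}$ with $(j,i)\in\sigma$ are on. In the other, the corresponding $e'_{j,i}$ are on.

**Applying dilution.** Attach an independent uniform sign $\xi_{j,i}$ to every position of every clean pair. For $(j,i)\in\sigma$, turn on $e_{j,i}$ if the sign is $+1$, and turn on $e'_{j,i}$ otherwise. Let $O$ be the output. Order the positions in any fixed way. We verify the two hypotheses of Lemma 4.

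First fix $j$. Let $H$ consist of all signs, all $\sigma_{j'}$ with $j'\ne j$, and the orbit of $\sigma_j$ under tree automorphisms. Given $H$, each position belongs to $\sigma_j$ with probability $|\sigma_j|/N\le n^{o(1)}p^R$ w.o.p.

Moving $\sigma_j$ within its orbit exchanges at most $N\le J_{g'}$ pairs of stubs. By (b) at level $g'$, the joint law of $(O,\sigma_j)$ given $H$ is close to the product of its marginals. The posterior mass on which the likelihood ratio exceeds $n^\eta$ thus has expectation $n^{-\omega(1)}$. It follows that, w.o.p.,
$$\mathbb P(i\in\sigma_j\mid O,H)\le n^{o(1)}p^R .$$
If a variable in $[0,1]$ is at most $x$ w.o.p., then any conditional expectation of it is at most $x+n^{-\omega(1)}$ w.o.p. We may therefore condition on just $O$ and the earlier signs. This gives the first hypothesis with $x=n^{o(1)}p^R$.

Next condition on $\sigma$, and divide its elements into consecutive blocks of size $\lfloor J_{g'}\rfloor$, with a possibly shorter last block. By (b) at level $g'$, any two choices of signs on one block give close outputs when the other signs are fixed. Average over the later signs. The likelihood ratio of the block, given $O$ and the earlier signs, then satisfies
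$$\prod_{i\in\text{block}}(1+\beta_i\xi_i)\le n\quad\text{w.o.p.}$$
Given its past, $\xi_i$ has mean $\beta_i$. The conditional mean of $(1+\beta_i\xi_i)^{-1/2}$ is therefore at most
$$\tfrac12\big(\sqrt{1+\beta_i}+\sqrt{1-\beta_i}\big)\le e^{-\beta_i^2/8}.$$
Hence $\prod(1+\beta_i\xi_i)^{-1/2}e^{\beta_i^2/8}$ has expectation at most one. By Markov's inequality, $\sum_{\text{block}}\beta_i^2\le9\log^2n$ w.o.p.

There are at most $n^{o(1)}(1+J_g\lambda^R/J_{g'})$ blocks. The second hypothesis thus holds with $y=n^{o(1)}(1+(\lambda/\varrho)^R)$. Since $p\lambda=\rho<\varrho$,
$$xy\le n^{o(1)}\big(p^R+(\rho/\varrho)^R\big)\le n^{-c}.$$

Let $P_\xi$ be the output law for fixed signs, and let $\bar P$ be its average over the signs. Lemma 4 says that the two joint laws with $\xi$, given by $P_\xi$ and by $\bar P$, are close.

Exchanging the names of $e_{j,i}$ and $e'_{j,i}$ reverses one sign and preserves the uniform matching. It also preserves $\bar P$. The distribution of the likelihood ratio between $P_\xi$ and $\bar P$ is therefore the same for every $\xi$, under either law. Thus $P_\xi\approx\bar P$ for every $\xi$. Taking all signs positive and then all signs negative proves (b).

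### S3.4 Changing the number of on stubs

Let $F$ be the set of changed stubs. By mixing, we may assume that each is on or off in both systems. Let $i$ and $i'$ be the numbers that are on.

Choose a reserve of $r=\lfloor n^{7\kappa}\rfloor$ armed stubs outside $F$, and let $V\sim\operatorname{Bin}(r,p)$ count those that turn out to be on. Order the union of $F$ and the reserve. Let $P_u$ be the output law when its first $u$ stubs are on and the rest are off.

The systems remain admissible after conditioning on the reserve, and $r+|F|\le J_g$. By (b) at level $g$, the two original laws are close to the mixtures $\mathbb EP_{i+V}$ and $\mathbb EP_{i'+V}$.

The laws of $i+V$ and $i'+V$ are close. Indeed, w.o.p. $|V-rp|\le\sqrt r\log n$, and in this range the logarithm of their probability ratio is
$$O\big(|i-i'|r^{-1/2}\log n\big)=O(n^{-\kappa/2}\log n).$$
This proves (c) and completes the proof of Proposition S1. ∎

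### S3.5 Exchanging the source with a random node

Let $g$ be the earliest level. Then $\lambda^g\le n^{10\kappa}$ and $(d-1)^g\le n^\nu$. Choose an independent uniform node $o'$, and reveal the balls of radius $g$ around $o$ and $o'$, leaving their boundary half-edges unmatched.

Let $\mathcal G$ be the event that these balls are disjoint trees and that $n^{8\kappa}\le Z_g\le\lambda^g\log n$. By Section S1, $\mathbb P(\mathcal S\setminus\mathcal G)\to0$.

On $\mathcal G$, modify the experiment as follows. Treat every node of the two balls as uninfected for testing purposes. Arm the boundary half-edges of nodes infected at time $g$, and turn off the others. This is an admissible system without devices.

The modified observation agrees with the original one unless a ball node is tested or a boundary half-edge is hit by time $t$. The probability of this is at most
$$n^{\nu+o(1)}\big(q+\lambda^t/n\big)\le n^{-c}.$$

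Move the armed states to the corresponding boundary half-edges of the ball around $o'$, in two halves. For each half, condition on its coins and apply Proposition S1(b). The other half keeps the system admissible, and the number of exchanges is at most $n^{10\kappa+o(1)}\le J_g$.

By symmetry, the result is the modified experiment with source $o'$. Thus its law of $(G,Y,o,o')$ is close to the law with $o$ and $o'$ exchanged.

In the original experiment, $o'$ is independent of $(G,Y)$, so $\mathbb P(o'\in C)\le n^{-\eta}$. For every fixed $\eta'>0$ we conclude that
$$\mathbb P(o\in C,\mathcal G)\le n^{\eta'}\big(n^{-\eta}+n^{-c}\big)+n^{-c}+n^{-\omega(1)}.$$
This tends to zero when $\eta'<\min(\eta,c)$. Since $\mathbb P(\mathcal S\setminus\mathcal G)\to0$ and $\mathbb P(\mathcal S)$ is bounded below, Theorem 1(ii) follows. ∎
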